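\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Occupancy of slightly bent tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the pigeonhole principle, $k$ of any $n$ points in $[0,1]^d$ lie within $O(\delta)$ of a line, where $\delta=n^{-1/(d-1)}$. The tube occupancy problem asks whether this is sharp for some fixed $k$. It is shown that, for every $k$ and every $d\ge2$, the radius can be reduced by a power of $n$ once the line may be bent by a cubic polynomial of size $n^\eta\delta$, with $\eta>0$ arbitrarily small. The points are assumed to have bounded Riesz $s$-energy for some $s>d-1$, as all well-spaced sets do. In particular, $k$ of any $n$ well-spaced points in the unit square lie within $n^{-1-c(k)}$ of a parabola. The problem for exactly straight tubes is not settled here.
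\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

A basic question about a finite point set is how evenly it can be shared among thin tubes. Cutting the cube $[0,1]^d$ into parallel boxes shows that $k$ of any $n$ points in it lie within $Ck^{1/(d-1)}\delta$ of a line, where
$$
\delta:=n^{-1/(d-1)}.
$$
Motzkin and Schmidt asked whether the radius can be taken to be $o(\delta)$ when $d=2$ and $k=3$, and Beck \cite{Beck} proved this for very uniformly distributed sets. The same question for all $k$ is the \emph{tube occupancy problem}: can $n$ points be placed so that each tube of radius $\delta$ contains only $O(1)$ of them? It was studied by Carbery \cite{Carbery} in connection with Fourier analysis, and by Bourgain as a model for the existence of uniformly bounded spherical harmonics on the two-sphere. See \cite[Question 3]{CPZ}, \cite{DZ} and \cite{MS}.

The purpose of this article is to show that bounded occupancy is impossible for a large class of sets, as soon as the tubes are allowed to bend very slightly. We write points of $\R^d$ as $(x,y)$ with $x\in\R$ and $y\in\R^{d-1}$. A \emph{tube of radius $w$ and bending $b$} is a set
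\begin{equation}\label{def-tube}
\{(x,y)\in[0,1]\times\R^{d-1}:\ |y-\ell(x)-S(x)|\le w\},
\end{equation}
where $\ell$ is an affine map with $|\ell(0)|,|\ell'|\le4$, and $S$ is an $\R^{d-1}$-valued polynomial of degree at most three with $|S|\le b$ on $[0,1]$. The spread of an $n$-point set $P$ will be measured by its Riesz energy
\begin{equation}\label{def-energy}
I_s(P):=\frac1{n^2}\sum_{p,p'\in P,\ p\ne p'}|p-p'|^{-s}.
\end{equation}
If the mutual distances in $P$ are at least a constant times $n^{-1/d}$, we call $P$ \emph{well-spaced}. In that case $I_s(P)=O(1)$ for each $s<d$.

Our main result (Theorem~\ref{thm:main}) has the following consequences, proved in \S\ref{applications}. Suppose that $I_s(P)=O(1)$ for some $s>d-1$ and that $n$ is large. Then, for every $k$ and every $\eta>0$, some tube with
\begin{equation}\label{intro-power}
\text{radius } n^{-c}\delta\quad\text{and}\quad\text{bending } n^{\eta}\delta,
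\qquad c=c(d,s,k,\eta)>0,
\end{equation}
contains $k$ points of $P$. For radius $\eps\delta$ with $\eps>0$ fixed, bending $O(\delta)$ is enough. Moreover, some tube of radius $\delta$ and bending $n^{o(1)}\delta$ contains at least
\begin{equation}\label{intro-growth}
\Big\lfloor\frac{\log\log n}{3\log\log\log n}\Big\rfloor
\end{equation}
points of $P$. When $d=2$ we also find $k$ points of $P$ within $n^{-1-c}$ of a parabola.

This falls short of the tube occupancy problem in two respects: the tubes are not exactly straight, and the set has to satisfy an energy bound. On the other hand, $k$ is arbitrary while the family of curves stays fixed, and the gain is a power of $n$.

In the plane, random sets have $O(\log n/\log\log n)$ points in each straight tube of radius $1/n$ \cite{Carbery}. Demeter and Zhang \cite{DZ} showed that sets which are one-dimensional at all scales have occupancy at least $c\log n$. They proposed sets with one point in each square of side $n^{-1/2}$ as candidates for small occupancy. Our results apply to all such sets. Shmerkin and Suomala \cite{SS} studied the mass that fractal measures give to tubes, including tubes around algebraic curves. For the related problem of finding $k$ points with a convex hull of small volume we refer to \cite{Schmidt,Z}.

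The proof picks up the $k$ points one at a time, at rapidly increasing distances from a fixed abscissa $x_0$. After each step we are confined to a much smaller family of cubics, and we have to make sure that this family still passes near many points of $P$. The key observation is that the cubics which satisfy two interpolation conditions still have two free parameters in each coordinate. Their values at two further abscissas are therefore jointly spread out, and so second moments can be estimated however exceptional the points already chosen may be. Two of the ingredients are adaptations of known methods. The comparison of densities at two scales in Proposition~\ref{prop:two-scale} is a form of Roth's method \cite{Roth} and of the high-low method \cite{GSW,CPZ}. Proposition~\ref{prop:energy} follows the energy arguments for projections and slices of Kaufman \cite{Kaufman} and Mattila \cite{Mattila}.

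The paper is arranged as follows. In \S\ref{preliminaries} we introduce densities and energies and state two estimates for random polynomials. The scales and families of cubics used in the construction are defined in \S\ref{windows}. The main theorem is established in \S\ref{main}, and its applications are given in \S\ref{applications}. The proofs of the auxiliary statements are collected in \S\ref{proofs}.

We use the following notation. We put $m:=d-1$, fix $s$ with $m<s\le d$, and set
$$
\kappa:=\frac{s-m}{s+1}\in(0,1).
$$
The maximum norm on $\R^m$ and $\R^d$ is denoted by $|\cdot|$, and $\#Y$ is the cardinality of $Y$. A \emph{cubic} is an $\R^m$-valued polynomial of degree at most three, considered on $[0,1]$. Unless stated otherwise, positive constants $c,c_0,C$ depend only on $d$ and $s$. In particular, they never depend on $k$. The values of $c$ and $C$ may change from line to line.

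\section{Preliminaries}\label{preliminaries}

\subsection{Densities and energies}

Let $Y\subset[0,1]\times\R^m$ be finite. For a cubic $Q$ and $h>0$ we write
$$
Y-Q:=\{(x,y-Q(x)):(x,y)\in Y\},\qquad Y[h]:=\{(x,y)\in Y:|y|\le h\}.
$$
The \emph{density} of $Y$ at scale $h$ is
$$
D(Y,h):=(2h)^{-m}\,\#Y[h].
$$
Thus $D(Y-Q,h)$ is the normalized number of points within vertical distance $h$ of the graph of $Q$. For $p=(x,y)$, $p'=(x',y')$ and $L>0$ we set
$$
d_L(p,p'):=\max\{|x-x'|,\ |y-y'|/L\},
$$
and we define the \emph{energy} of $Y$ at scale $L$ by
$$
E(Y,L):=L^{-2m}\sum_{p,p'\in Y,\ p\ne p'}d_L(p,p')^{-s}.
$$
Removing points from $Y$ does not increase the energy.

\begin{lemma}\label{lem:basic}
Let $L\ge1$.

$(a)$ If $S$ is a cubic with $|S'|\le2L$, then $E(Y-S,L)\le3^sE(Y,L)$.

$(b)$ If $Y=Y[30L]$ and the abscissas of the points of $Y$ lie in an interval of length $r\in(0,1]$, then
\begin{equation}\label{count-local}
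\#Y\le C\big(r^{-m}+L^mr^{(s-m)/2}E(Y,L)^{1/2}\big).
\end{equation}
In particular, whenever $Y=Y[30L]$,
\begin{equation}\label{count}
(\#Y)^2\le CL^{2m}\big(1+E(Y,L)\big).
\end{equation}
\end{lemma}

\subsection{Random polynomials}\label{random}

Let $L\ge1$, and let $g$ be a real polynomial of degree at most two with $|g|\le1$ and $|g'|\le2$ on $[0,1]$. The \emph{random cubic of size $L$ with factor $g$} is
\begin{equation}\label{def-R}
R(x):=g(x)(\alpha+\beta x),
\end{equation}
where the $2m$ coordinates of $\alpha,\beta\in\R^m$ are independent, each with probability density $L^{-1}(1-|u|/L)_+$. We always have
\begin{equation}\label{size-R}
|R'|\le5L\quad\text{on }[0,1].
\end{equation}

In the next two propositions, $Y$ is a finite set and $\rho\in(0,1]$ is a number such that
\begin{equation}\label{standing}
Y=Y[30L]\qquad\text{and}\qquad|g(x)|\ge\rho\quad\text{for all }(x,y)\in Y.
\end{equation}
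The first says that the density along the graph of $R$ hardly depends on the scale at which it is measured.

\begin{proposition}\label{prop:two-scale}
For $0<h\le h'\le L$,
$$
\EE\,\big|D(Y-R,h)-D(Y-R,h')\big|^2\le C\rho^{-2m-1}\big(1+E(Y,L)\big)\Big(h^{-m}+\Big(\frac{h'}L\Big)^{\kappa}\Big).
$$
\end{proposition}

The second says that a bound on the energy is inherited by a thin neighborhood of that graph.

\begin{proposition}\label{prop:energy}
For $0<L'\le L$,
$$
\EE\,E\big((Y-R)[30L'],L'\big)\le C\rho^{-2m}E(Y,L).
$$
\end{proposition}

The statements of this section are proved in \S\ref{proofsA}.

\section{Scales and admissible cubics}\label{windows}

Fix $k\ge2$ and $0<\eps\le\eps_0$. Here $\eps_0>0$ depends only on $d$ and $s$, and is small enough for the finitely many inequalities of the form $C\eps\le1$ that are used below. Let
$$
K:=16d/\kappa.
$$
Starting from $r_k:=\eps$, we define, for $i=k,k-1,\dots,1$,
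\begin{equation}\label{def-scales}
\rho_i:=r_i^K,\qquad L_i:=\rho_i^{-Kk},\qquad h_i:=L_i^{7/8},\qquad r_{i-1}:=L_i^{-2}.
\end{equation}
So $r_i$ and $\rho_i$ increase with $i$, while $L_i$ decreases. We have $L_i=L_{i+1}^{2K^2k}$, and hence
\begin{equation}\label{L1}
L_1=\eps^{-(2K^2k)^k/2}.
\end{equation}
The definitions also give
\begin{equation}\label{scales1}
\sum_{j=1}^kr_j\le2\eps,\qquad h_i\le\rho_iL_i,\qquad\rho_i^{(s-m)/2}\le r_i^8,
\end{equation}
and, for $i<k$,
\begin{equation}\label{scales2}
r_i\le\rho_{i+1}/2,\qquad11L_{i+1}\le L_i,\qquad L_i^{-\kappa/8}\le L_{i+1}^{-7m/8}.
\end{equation}

Let $P\subset[0,1]^d$ have $n$ points. It is convenient to measure heights in units of $\delta$, so we put
$$
P^*:=\{(x,y/\delta):(x,y)\in P\}.
$$
For $x_0\in[0,1]$ and $1\le i\le k$ define
\begin{align*}
X_i=X_i(x_0)&:=\{(x,y)\in P^*:\ \rho_i\le|x-x_0|\le r_i\},\\
\cS_i=\cS_i(x_0)&:=\{S\text{ cubic}:\ S(x_0)=0,\ |S'|\le10L_i\text{ on }[0,1]\}.
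\end{align*}
By \eqref{scales2} the sets $X_i$ are pairwise disjoint. Every $S\in\cS_i$ satisfies
\begin{equation}\label{size-S}
|S(x)|\le10L_i|x-x_0|\le10L_i,\qquad x\in[0,1].
\end{equation}

Let $\cN_i=\cN_i(x_0)$ be a maximal $(h_i/2)$-separated subset of $\cS_i$ in the uniform norm. Since $\cS_i$ lies in a ball of radius $10L_i$ in a space of dimension $3m$,
\begin{equation}\label{net-size}
\#\cN_i\le C(L_i/h_i)^{3m}=CL_i^{3m/8}.
\end{equation}
Every $S\in\cS_i$ is within $h_i/2$ of an element of $\cN_i$. Therefore, for any finite set $Y$,
\begin{equation}\label{net}
\min_{S\in\cS_i}D(Y-S,h_i)\ge2^{-m}\min_{S\in\cN_i}D(Y-S,h_i/2).
\end{equation}

\begin{definition}\label{def:admissible}
A cubic $Q$ is called $i$-admissible $($with respect to $x_0)$ if, for each $j$ with $i\le j\le k$,
\begin{align}
&D(X_j-Q-S,h_i)\ge\rho_j^{\,i}\quad\text{for all }S\in\cS_i,\label{adm1}\\
&E\big((X_j-Q)[11L_i],L_i\big)\le\rho_j^{-(4m+2)i}.\label{adm2}
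\end{align}
\end{definition}

Condition \eqref{adm1} says that \emph{every} curve in the family $Q+\cS_i$ passes near many points of each of the sets $X_i,\dots,X_k$. Condition \eqref{adm2} says that these points are not strongly clustered.

\section{Many points in a thin tube}\label{main}

We can now state the main result in its quantitative form.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $d-1<s\le d$. There are constants $C_*\ge2$ and $\eps_0>0$, depending only on $d$ and $s$, with the following property. Let $k\ge2$, $0<\eps\le\eps_0$ and
$$
L:=\eps^{-(C_*k)^k}.
$$
If $P\subset[0,1]^d$ has $n\ge L^{C_*}$ points and $I_s(P)\le1/\eps$, then some tube of radius $\eps\delta$ and bending $L\delta$ contains at least $k$ points of $P$.
\end{theorem}

We take $C_*:=2K^2$. By \eqref{L1} we then have $L=L_1^2$, and the assumption on $n$ gives
\begin{equation}\label{N-large}
N:=1/\delta=n^{1/m}\ge L_1^K.
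\end{equation}
The theorem rests on two lemmas, which are proved in \S\ref{proofsB}. Both are stated under the hypotheses of the theorem. The first provides the line $\ell$.

\begin{lemma}\label{lem:start}
There exist $x_0\in[0,1]$ and an affine map $Q_1$ with $|Q_1(0)|,|Q_1'|\le4N$ such that $Q_1$ is $1$-admissible with respect to $x_0$.
\end{lemma}

The second captures one point without destroying admissibility.

\begin{lemma}\label{lem:step}
Let $1\le i\le k$ and let $Q$ be $i$-admissible. Then there exist a point $(x_i,y_i)\in X_i$ and a cubic $\widetilde Q\in Q+\cS_i$ with $\widetilde Q(x_i)=y_i$. If $i<k$, then $\widetilde Q$ can be chosen so that it is $(i+1)$-admissible and
\begin{equation}\label{nested}
\widetilde Q+\cS_{i+1}\subset Q+\cS_i.
\end{equation}
\end{lemma}

\noindent{\em Proof of Theorem~\ref{thm:main}.}
Take $x_0$ and $Q_1$ from Lemma~\ref{lem:start}, and apply Lemma~\ref{lem:step} for $i=1,\dots,k$. This yields cubics $Q_2,\dots,Q_{k+1}$ and points $(x_i,y_i)\in X_i$ with $Q_{i+1}(x_i)=y_i$. The points are distinct, because the sets $X_i$ are disjoint. By \eqref{nested},
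$$
Q_{k+1}\in Q_k+\cS_k\subset\dots\subset Q_1+\cS_1.
$$
For $i<k$ we thus have $Q_{k+1}-Q_{i+1}\in\cS_{i+1}$, and \eqref{size-S} and \eqref{def-scales} give
$$
|y_i-Q_{k+1}(x_i)|=|Q_{i+1}(x_i)-Q_{k+1}(x_i)|\le10L_{i+1}r_i=\frac{10}{L_{i+1}}\le\eps.
$$
For $i=k$ the left-hand side is zero. Also $|Q_{k+1}-Q_1|\le10L_1\le L$ on $[0,1]$. Hence the tube \eqref{def-tube} with $\ell:=\delta Q_1$, $S:=\delta(Q_{k+1}-Q_1)$ and $w:=\eps\delta$ has bending $L\delta$ and contains the $k$ points $(x_i,\delta y_i)\in P$.
\qed

\section{Application to well-spaced sets and parabolas}\label{applications}

We first record the statements announced in the introduction.

\begin{corollary}\label{cor:rates}
Let $A\ge1$, and let $P\subset[0,1]^d$ be a set of $n$ points with $I_s(P)\le A$.

$(a)$ Let $k\ge2$, $0<\eta\le1$ and $\gamma:=\eta\,(C_*k)^{-k-1}$. If $n\ge n_0(d,s,A,k,\eta)$, then some tube of radius $n^{-\gamma}\delta$ and bending $n^\eta\delta$ contains $k$ points of $P$.

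$(b)$ Let $k\ge2$ and $w>0$. There is $B=B(d,s,A,k,w)$ such that, if $n\ge B$, then some tube of radius $w\delta$ and bending $B\delta$ contains $k$ points of $P$.

$(c)$ If $n\ge n_0(d,s,A)$, then the number of points of $P$ in some tube of radius $\delta$ and bending $e^{\sqrt{\log n}}\,\delta$ is at least the quantity in \eqref{intro-growth}.
\end{corollary}

\begin{proof}
For (a) apply Theorem~\ref{thm:main} with $\eps=n^{-\gamma}$. Then $L=n^{\eta/(C_*k)}\le n^\eta$ and $L^{C_*}\le n$. For (b) take $\eps=\min\{\eps_0,1/A,w\}$ and $B=L^{C_*}$. For (c) take $\eps=\min\{\eps_0,1/A\}$ and let $k$ be the quantity in \eqref{intro-growth}. Then $(C_*k)^k\le(\log n)^{1/3+o(1)}$, so $L\le e^{\sqrt{\log n}}$ and $L^{C_*}\le n$ for large $n$.
\end{proof}

If the mutual distances in $P$ are at least $\theta n^{-1/d}$, then each point has at most $C\theta^{-d}nt^d$ other points within distance $t$. Summing over dyadic $t$ gives $I_{d-1/2}(P)\le C\theta^{-d}$, so the corollary applies to well-spaced sets. Suppose next that $P$ has one point in each cube of a grid of mesh $n^{-1/d}$. Keeping every second cube in each direction leaves a well-spaced subset with at least $2^{-d}n$ points. The corollary therefore applies to these sets too, with $\delta$ multiplied by a constant.

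In the plane, part (b) can be read as an instability statement for the original problem. If $I_s(P)\le A$ for some $s>1$ and $n$ is large, then a map
$$
(x,y)\mapsto(x,\ y-ax^2-bx^3),\qquad|a|,|b|\le B'(s,A,k)/n,
$$
sends $k$ points of $P$ into a straight strip of width $1/n$.

We next replace the cubics by parabolas.

\begin{corollary}\label{cor:parabola}
Let $1<s\le2$, $A\ge1$ and $k\ge2$. There is $\gamma=\gamma(s,k)>0$ such that, for $n\ge n_0(s,A,k)$, every $n$-point set $P\subset[0,1]^2$ with $I_s(P)\le A$ has $k$ points within distance $n^{-1-\gamma}$ of a parabola.
\end{corollary}

\begin{proof}
The map $\Phi(x,y):=(x,(y-x^2+1)/2)$ sends the unit square into itself, and $I_s(\Phi(P))\le4^sA$. Apply Corollary~\ref{cor:rates}(a) to $\Phi(P)$ with $\eta=1/4$, and let $\gamma'<1/2$ be the resulting exponent. Put $b:=n^{-3/4}$ and $w:=2n^{-1-\gamma'}$. We obtain $k$ points of $P$ such that
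$$
|y-q(x)-ex^3|\le w.
$$
Here $q$ is a quadratic polynomial with coefficients bounded by $C$, its leading coefficient $a$ satisfies $|a-1|\le Cb$, and $|e|\le Cb$. Set
$$
\tau:=\frac e{2a^2},\qquad\widetilde q(x):=q(x)+ex^3-\tau q(x)q'(x).
$$
The cubic terms cancel, and the coefficients of $\widetilde q$ differ from those of $q$ by at most $Cb$. So $\widetilde q$ has degree exactly two when $n$ is large. At each of the $k$ points,
\begin{align*}
\widetilde q(x+\tau y)&=\widetilde q(x)+\tau y\,\widetilde q\,'(x)+O(b^2)\\
&=\widetilde q(x)+\tau q(x)q'(x)+O(b^2+w)=y+O(b^2+w).
\end{align*}
The curve $\Gamma:=\{(u,v):v=\widetilde q(u+\tau v)\}$ is the image of the graph of $\widetilde q$ under a shear, so it is a parabola. With $v:=\widetilde q(x+\tau y)$, the point $(x+\tau(y-v),v)$ lies on $\Gamma$, and its distance from $(x,y)$ is $O(b^2+w)=O(w)$. The claim follows with $\gamma=\gamma'/2$.
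\end{proof}

Two questions are left open. The first is whether the energy hypothesis can be removed. The second is whether the degree of $S$ in \eqref{def-tube} can be lowered. In the proof of Lemma~\ref{lem:step} two degrees of freedom in each coordinate are spent on the conditions at $x_0$ and $x_i$, and Proposition~\ref{prop:two-scale} needs two more. Our argument thus gives nothing for quadratic bending, or for straight tubes.

\section{Proofs}\label{proofs}

\subsection{Proofs for Section~\ref{preliminaries}}\label{proofsA} ${}$

\medskip

\noindent{\em Proof of Lemma~\ref{lem:basic}.}
(a) If $\bar p,\bar p'\in Y-S$ correspond to $p,p'\in Y$, then $d_L(p,p')\le3d_L(\bar p,\bar p')$.

(b) We can split $Y$ into $J\le Cr^{-m}$ parts of $d_L$-diameter at most $r$. If $\#Y\le2J$, then \eqref{count-local} holds. Otherwise, by the Cauchy--Schwarz inequality, the number of ordered pairs of distinct points in a common part is at least $(\#Y)^2/J-\#Y\ge(\#Y)^2/(2J)$. Hence
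$$
L^{2m}E(Y,L)\ge r^{-s}(\#Y)^2/(2J),
$$
which again gives \eqref{count-local}. Taking $r=1$ yields \eqref{count}.
\qed

\medskip

For the two propositions we need the distribution of $R$ at one and at two points.

\begin{lemma}\label{lem:densities}
Assume \eqref{standing}. Let $(x,y),(x',y')\in Y$ and $t:=|x-x'|$. Then $R(x)$ has a density bounded by $(\rho L)^{-m}$. If $t>0$, then $(R(x),R(x'))$ has a density $f$ on $\R^{2m}$ such that
\begin{equation}\label{joint}
\|f\|_\infty\le\rho^{-2m}t^{-m}L^{-2m},\qquad
\operatorname{Lip}(f)\le C\rho^{-2m-1}t^{-m-1}L^{-2m-1}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows by conditioning on $\beta$. The density of $(\alpha,\beta)$ is bounded by $L^{-2m}$ and has Lipschitz constant at most $CL^{-2m-1}$. The linear map $(\alpha,\beta)\mapsto(R(x),R(x'))$ has determinant of absolute value $(|g(x)g(x')|\,t)^m\ge(\rho^2t)^m$, and its inverse has norm at most $C/(\rho t)$. This gives \eqref{joint}.
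\end{proof}

\noindent{\em Proof of Proposition~\ref{prop:two-scale}.}
Let $F_u$ be $(2u)^{-m}$ times the indicator function of the cube $[-u,u]^m$, and let $F:=F_h-F_{h'}$. Then $\int F=0$, $\int|F|\le2$, $\int F^2\le Ch^{-m}$, and $F$ is supported in $[-h',h']^m$. The expectation to be estimated equals
$$
\sum_{p,p'\in Y}G(p,p'),\qquad G(p,p'):=\EE\,F(y-R(x))\,F(y'-R(x')),
$$
where $p=(x,y)$ and $p'=(x',y')$. Put $t:=|x-x'|$ and
$$
\tau:=(h'/L)^{1/(s+1)}.
$$
Note that $\tau\ge h'/L$ and $\tau^{s-m}=(h'/L)^\kappa$. We distinguish three kinds of terms.

\smallskip
\emph{Diagonal terms.} By Lemma~\ref{lem:densities}, $G(p,p)\le C(\rho L)^{-m}h^{-m}$. By \eqref{count}, these terms add up to at most $C\rho^{-m}(1+E(Y,L))\,h^{-m}$.

\smallskip
\emph{Terms with $t>\tau$.} Since $\int F=0$,
$$
G(p,p')=\iint F(y-v)F(y'-v')\big(f(v,v')-f(y,y')\big)\,dv\,dv'.
$$
Therefore \eqref{joint} gives
$$
|G(p,p')|\le Ch'\operatorname{Lip}(f)\le C\rho^{-2m-1}L^{-2m}\tau^{-m-1}\frac{h'}L=C\rho^{-2m-1}L^{-2m}\tau^{s-m}.
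$$
By \eqref{count}, these terms contribute at most $C\rho^{-2m-1}(1+E(Y,L))\,\tau^{s-m}$.

\smallskip
\emph{Terms with $p\ne p'$ and $t\le\tau$.} Here $G(p,p')$ is a signed sum of the four quantities
$$
G_{u,u'}:=\EE\,F_u(y-R(x))\,F_{u'}(y'-R(x')),\qquad u,u'\in\{h,h'\}.
$$
By symmetry we may suppose that $u\le u'$. Bounding $F_{u'}$ by its maximum and using the density of $R(x)$, we get $G_{u,u'}\le(2u')^{-m}(\rho L)^{-m}$. If $t>0$, we also have $G_{u,u'}\le\|f\|_\infty$. Together these give
$$
G_{u,u'}\le\rho^{-2m}L^{-2m}\max\{t,u'/L\}^{-m}.
$$
By \eqref{size-R}, $G_{u,u'}$ vanishes unless $|y-y'|\le5Lt+2u'$, in which case
$$
d_L(p,p')\le7\max\{t,u'/L\}\le7\tau.
$$
So, whenever it is nonzero,
$$
G_{u,u'}\le C\rho^{-2m}L^{-2m}d_L(p,p')^{-m}\le C\rho^{-2m}L^{-2m}\tau^{s-m}d_L(p,p')^{-s}.
$$
These terms thus contribute at most $C\rho^{-2m}E(Y,L)\,\tau^{s-m}$. Adding the three estimates completes the proof.
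\qed

\medskip

\noindent{\em Proof of Proposition~\ref{prop:energy}.}
Fix distinct points $p=(x,y)$ and $p'=(x',y')$ of $Y$, and put $t:=|x-x'|$. Let $v:=y-R(x)$ and $v':=y'-R(x')$, and consider
$$
U:=\mathbf 1_{\{|v|\le30L'\}}\max\{t,|v-v'|/L'\}^{-s}.
$$
It is enough to prove that
\begin{equation}\label{pair}
\EE\,U\le C\rho^{-2m}(L'/L)^{2m}d_L(p,p')^{-s},
\end{equation}
since the proposition then follows by summing over all pairs and dividing by $L'^{\,2m}$.

Suppose first that $|y-y'|\le10Lt$. Then $t>0$ and $d_L(p,p')\le10t$. As $s>m$, we have
$$
\int_{\R^m}\max\{t,|z|/L'\}^{-s}\,dz\le CL'^{\,m}t^{m-s}.
$$
Hence \eqref{joint} gives
$$
\EE\,U\le C\rho^{-2m}t^{-m}L^{-2m}\cdot L'^{\,m}\cdot L'^{\,m}t^{m-s},
$$
which implies \eqref{pair}.

Now suppose that $|y-y'|>10Lt$. Then $d_L(p,p')=|y-y'|/L$, and \eqref{size-R} gives $|v-v'|\ge|y-y'|/2$. The event $|v|\le30L'$ has probability at most $C(L'/(\rho L))^m$. Therefore
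$$
\EE\,U\le C\rho^{-m}(L'/L)^{m+s}d_L(p,p')^{-s}.
$$
Since $s>m$ and $L'\le L$, this also implies \eqref{pair}.
\qed

\subsection{Proofs for Section~\ref{main}}\label{proofsB} ${}$

\medskip

\noindent{\em Proof of Lemma~\ref{lem:start}.}
Put $L_0:=4N$, and let $R(x)=\alpha+\beta x$ be the random cubic of size $L_0$ with factor $g=1$. The heights of the points of $P^*$ lie in $[0,N]^m$, and $n=N^m$. So \eqref{standing} holds for $P^*$ with $\rho=1$, and
\begin{equation}\label{energy0}
E(P^*,L_0)\le CI_s(P)\le C/\eps.
\end{equation}
We first choose $R$, and then $x_0$.

\smallskip
\emph{Choice of the line.} Consider the random variables
$$
Z:=D(P^*-R,L_1),\qquad W:=E\big((P^*-R)[30L_1],L_1\big).
$$
For each $x\in[0,1]$ the density of $R(x)$ is at least $cN^{-m}$ on $[-2N,2N]^m$. Indeed, the event $|\beta|\le N$ has probability at least $c$, and the density of $\alpha$ is at least $cN^{-m}$ on $[-3N,3N]^m$. Since $L_1\le N$, it follows that $\EE Z\ge c_0$.

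By Proposition~\ref{prop:energy} and \eqref{energy0} we have $\EE W\le C/\eps$, and \eqref{count} gives $Z^2\le C(1+W)$. The Paley--Zygmund inequality now shows that
\begin{equation}\label{event1}
Z\ge c_0/2
\end{equation}
with probability at least $c\eps$. By Markov's inequality,
\begin{equation}\label{event2}
W\le\eps^{-3}
\end{equation}
outside an event of probability at most $C\eps^2$.

Let $G:=\rho_1\Z\cap[0,1]$. We shall also require that
\begin{equation}\label{event3}
\big|D(X_j(x_0)-R-S,h_1/2)-D(X_j(x_0)-R-S,11L_1)\big|\le r_j^3
\end{equation}
for all $x_0\in G$, $1\le j\le k$ and $S\in\cN_1(x_0)$. By \eqref{N-large} we have $11L_1\le L_0$. Hence the set $Y:=X_j(x_0)-S$ satisfies \eqref{standing} with $L=L_0$, and $E(Y,L_0)\le C/\eps$ by Lemma~\ref{lem:basic}(a). Also by \eqref{N-large}, $(L_1/N)^\kappa\le L_1^{-7m/8}$. Proposition~\ref{prop:two-scale} and Chebyshev's inequality show that each single inequality \eqref{event3} fails with probability at most $C\eps^{-1}r_j^{-6}L_1^{-7m/8}$. By \eqref{net-size}, the probability that at least one of them fails is at most
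$$
C\rho_1^{-1}\eps^{-1}L_1^{-m/2}\sum_{j=1}^kr_j^{-6}\le C\rho_1^{-3}L_1^{-1/2}\le\eps^2.
$$
Since $\eps$ is small, there is an outcome for which \eqref{event1}, \eqref{event2} and all the inequalities \eqref{event3} hold. We fix it and set $Q_1:=R$. Then $|Q_1(0)|,|Q_1'|\le4N$.

\smallskip
\emph{Choice of $x_0$.} Let $\nu$ be the measure on $[0,1]$ obtained by placing the mass $(2L_1)^{-m}$ at the abscissa of each point of $(P^*-Q_1)[L_1]$. Its total mass is $Z\ge c_0/2$. For each $j$, split $[0,1]$ into at most $3/r_j$ intervals of length at most $r_j/2$, and call such an interval \emph{light} if its measure is less than $r_j^2$. By \eqref{scales1}, the light intervals, for all $j$ together, have measure at most $6\eps<c_0/2$. So some point $x^*\in[0,1]$ lies in none of them. Choose $x_0\in G$ with $|x_0-x^*|\le\rho_1$. As $\rho_1\le r_j/2$, we get
$$
\nu\{x:|x-x_0|\le r_j\}\ge r_j^2,\qquad1\le j\le k.
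$$
On the other hand, \eqref{count-local}, \eqref{event2} and \eqref{scales1} give
$$
\nu\{x:|x-x_0|<\rho_j\}\le C\big((L_1\rho_j)^{-m}+r_j^8\eps^{-3/2}\big)\le r_j^2/2.
$$
Consequently $D(X_j-Q_1,L_1)\ge r_j^2/2$ for every $j$.

\smallskip
\emph{Admissibility.} Let $S\in\cN_1$. Since $|S|\le10L_1$,
$$
D(X_j-Q_1-S,11L_1)\ge11^{-m}D(X_j-Q_1,L_1)\ge2r_j^3.
$$
By \eqref{event3} it follows that $D(X_j-Q_1-S,h_1/2)\ge r_j^3$. Now \eqref{net} gives \eqref{adm1} with $i=1$, because $2^{-m}r_j^3\ge\rho_j$. Condition \eqref{adm2} with $i=1$ follows from \eqref{event2}.
\qed

\medskip

\noindent{\em Proof of Lemma~\ref{lem:step}.}
By \eqref{adm1} with $j=i$ and $S=0$, there is a point $(x_i,y_i)\in X_i$ with $|y_i-Q(x_i)|\le h_i$. Define the affine map
$$
T(x):=\frac{x-x_0}{x_i-x_0}\,\big(y_i-Q(x_i)\big).
$$
By \eqref{scales1}, $|T'|\le h_i/\rho_i\le L_i$. Thus $T\in\cS_i$ and $(Q+T)(x_i)=y_i$. If $i=k$, we take $\widetilde Q:=Q+T$ and are done.

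Let $i<k$. Let $R$ be the random cubic of size $L_i$ with factor
$$
g(x):=(x-x_0)(x-x_i),
$$
and set $\widetilde Q:=Q+T+R$. For every outcome, $\widetilde Q(x_i)=y_i$. If $S\in\cS_{i+1}$, then $T+R+S$ vanishes at $x_0$, and by \eqref{size-R} and \eqref{scales2} its derivative is bounded by $L_i+5L_i+10L_{i+1}\le10L_i$. Hence
\begin{equation}\label{inside}
T+R+S\in\cS_i\qquad\text{for all }S\in\cS_{i+1}.
\end{equation}
This proves \eqref{nested}, and also that $\widetilde Q\in Q+\cS_i$. It remains to show that $\widetilde Q$ is $(i+1)$-admissible with positive probability.

Fix $j$ with $i<j\le k$. If $(x,y)\in X_j$, then $|x-x_0|\ge\rho_j$ and $|x-x_i|\ge\rho_j-r_i\ge\rho_j/2$. Therefore
$$
|g(x)|\ge\rho_j^2/2.
$$
For $S\in\cS_{i+1}$ consider the set
$$
Y_S:=(X_j-Q)[11L_i]-T-S,
$$
which does not depend on $R$. It satisfies \eqref{standing} with $L=L_i$ and $\rho=\rho_j^2/2$. By \eqref{adm2} and Lemma~\ref{lem:basic}(a),
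\begin{equation}\label{energy-YS}
E(Y_S,L_i)\le C\rho_j^{-(4m+2)i}.
\end{equation}
By \eqref{inside} and \eqref{size-S}, a point within vertical distance $L_i$ of the graph of $\widetilde Q+S$ is within vertical distance $11L_i$ of the graph of $Q$. So
\begin{equation}\label{same}
(Y_S-R)[h]=(X_j-\widetilde Q-S)[h]\qquad\text{for }0<h\le L_i.
\end{equation}

\smallskip
\emph{The density condition.} Let $S\in\cN_{i+1}$. By \eqref{same}, \eqref{inside} and \eqref{adm1}, we have
$$
D(Y_S-R,h_i)\ge\rho_j^{\,i}
$$
for every outcome of $R$. We apply Proposition~\ref{prop:two-scale} with $h=h_{i+1}/2$ and $h'=h_i$. By \eqref{scales2},
$$
h^{-m}+(h'/L_i)^\kappa\le CL_{i+1}^{-7m/8}+L_i^{-\kappa/8}\le CL_{i+1}^{-7m/8}.
$$
Chebyshev's inequality and \eqref{energy-YS} now show that the inequality
\begin{equation}\label{fine}
D(X_j-\widetilde Q-S,h_{i+1}/2)\ge\rho_j^{\,i}/2
\end{equation}
fails with probability at most
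$$
C\rho_j^{-2i}\,\rho_j^{-(4m+2)}\,\rho_j^{-(4m+2)i}\,L_{i+1}^{-7m/8}\le C\rho_j^{-4dk}L_{i+1}^{-7m/8}.
$$
Recall that $L_{i+1}\ge L_j=\rho_j^{-Kk}$ and $K\ge16d$. By \eqref{net-size}, the probability that \eqref{fine} fails for some $S\in\cN_{i+1}$ is at most
$$
C\rho_j^{-4dk}L_{i+1}^{-m/2}\le C\rho_j^{4dk}\le\rho_j.
$$
Outside this event, \eqref{net} gives
$$
D(X_j-\widetilde Q-S,h_{i+1})\ge2^{-m-1}\rho_j^{\,i}\ge\rho_j^{\,i+1}\qquad\text{for all }S\in\cS_{i+1}.
$$

\smallskip
\emph{The energy condition.} We use \eqref{same} with $S=0$ and $h=11L_{i+1}$. Proposition~\ref{prop:energy} with $L'=L_{i+1}$, together with \eqref{energy-YS}, yields
$$
\EE\,E\big((X_j-\widetilde Q)[11L_{i+1}],L_{i+1}\big)\le C\rho_j^{-4m-(4m+2)i}.
$$
By Markov's inequality, this energy exceeds $\rho_j^{-(4m+2)(i+1)}$ with probability at most $C\rho_j^2\le\rho_j$.

\smallskip
Summing over $j$, we see that $\widetilde Q$ fails to be $(i+1)$-admissible with probability at most $2\sum_j\rho_j\le4\eps<1$. The lemma follows.
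\qed

\end{document}
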